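\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Selfish Contention Resolution in Linear Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the contention resolution game of Fiat, Mansour and Nadav. There are $n$ identical agents sharing a channel, and each wants to minimize the expected time until his packet gets through. After every slot all agents learn whether zero, one, or several packets were sent. Obedient agents need $\Theta(n)$ slots, whereas the best expected latency known for a symmetric equilibrium was $e^{\Theta(\sqrt n)}$. Is this gap forced by selfishness?

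We show that the answer depends on what the agents remember: (i) if they respond only to the feedback of the channel, the best symmetric equilibrium has expected latency $e^{(1+o(1))\sqrt{2n}}$; (ii) if they may also use their own past actions, there is an exact symmetric Nash equilibrium in which all the agents finish in $O(n)$ expected time, which is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

A shared channel is one of the oldest models of a congested resource. Several agents each hold a packet, and a packet gets through only if it is the only one sent in its time slot. Since Abramson's ALOHA network \cite{Abr}, the standard remedy has been randomization. If each of the $k$ remaining agents transmits with probability $1/k$, then $n$ packets are delivered in $O(n)$ expected slots. In 2007, Fiat, Mansour and Nadav \cite{FMN} pointed out that this remedy depends on obedience. An agent who transmits in every slot gets through in constant expected time, and if everybody does so then nobody gets through.

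Fiat et al.\ presented two symmetric equilibria. In the \emph{stationary} one, each of $k$ remaining agents transmits with probability $\Theta(1/\sqrt k)$, and the expected latency is $e^{\Theta(\sqrt n)}$. In the other, agents who miss a deadline switch to an extremely costly equilibrium. Here everybody finishes in $O(n)$ slots with high probability. However, the deadline may be missed even when nobody cheats, so this gives no good bound on the expected latency, which is what the agents minimize. Christodoulou, Ligett and Pyrga \cite{CLP} later obtained linear expected cost, but with stronger feedback and only in an approximate equilibrium. To the best of our knowledge, it has remained open whether the original game has a symmetric equilibrium with linear, or even polynomial, expected latency. We show that it does.

\xhdr{Our Model}
We use the model of \cite{FMN}. There are $n$ agents, each with one packet, and $n$ is known. In every slot each agent who is still pending either transmits or waits. The slot is \emph{idle} if nobody transmits, a \emph{success} if exactly one agent does, and a \emph{collision} otherwise. Everybody observes this outcome (ternary feedback) and nothing else. A successful agent leaves, and his \emph{latency} is the slot in which he succeeded. The agents have no names and no shared randomness.

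\xhdr{Solution Concept}
Named agents could simply take turns. Since ours are identical, we consider exact Nash equilibria in which all agents run the same protocol. We call a protocol \emph{public} if the probability of transmitting depends only on the past outcomes. Both protocols of \cite{FMN} are public. A general protocol may also depend on the agent's own past actions.

\xhdr{Our Results}
Only one agent can succeed in a slot, so every symmetric protocol has expected latency at least $(n+1)/2$. Our main result matches this bound up to a constant factor.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every $n$ there is a symmetric Nash equilibrium in which the expected time until all $n$ agents have succeeded is at most $Cn$.
\end{theorem}

The protocol is divided into frames. In the main part of a frame each agent may transmit once, at a time of his choice. This is a timing game, and we never compute its equilibrium. Instead, a simple deviation shows that in equilibrium a constant fraction of the agents leave in expectation.

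The difficulty is that nothing stops an agent from trying twice. A collision certifies at least two agents, so $j$ agents who transmit once each cause at most $j/2$ collisions. An agent who takes part in two collisions can push the tally beyond this limit. Usually the tally is far from the limit, because many collisions involve three or more agents. We therefore end the frame with an audit. It almost always consists of three idle slots, but with a tiny probability it goes on to count the missing agents two at a time. Honest agents never fail the audit, so the punishment for failing it costs them nothing.

In this protocol an agent has to remember when he transmitted in the current frame. Our second result shows that private memory cannot be avoided.

\begin{theorem}\label{thm:public}
For every $n$, the stationary equilibrium has the smallest expected latency among all symmetric Nash equilibria in public protocols. This latency is $e^{(1+o(1))\sqrt{2n}}$.
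\end{theorem}

In particular, no tuning of the deadline can give subexponential expected latency. Together, the two theorems locate the source of the exponential loss: selfishness and symmetry cost only a constant factor, and the rest is due to the restriction to public protocols.

Theorem \ref{thm:main} has some limitations. The constant is large, and the transmission probabilities come from a fixed point theorem. The bound holds in expectation, not with high probability. Finally, the solution concept is Nash equilibrium. We discuss the credibility of the punishments at the end of Section \ref{sec:linear}, but we do not claim a sequential equilibrium.

\xhdr{Related Work}
Our method comes from the work of Babaioff and Oren \cite{BO} on a discrete bottleneck model, in which agents choose when to join a queue. They bound the cost of every symmetric equilibrium without computing it, using indifference conditions, explicit deviations and induction on the state. They then ask which restriction is responsible for the loss. They do not study the channel game, in which simultaneous entry results in failure instead of a queue. We use their approach for the lower bound and for the analysis of a frame.

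The closest earlier results are those of \cite{FMN} and \cite{CLP}. From \cite{FMN} we take the stationary equilibrium and the threat of transmitting forever. The protocol of \cite{CLP} assumes that the exact number of transmissions in each slot is announced. It is an $o(1)$-equilibrium with expected cost $\Theta(n+c\log n)$, where $c$ is the cost of a transmission. The idea of exposing a cheater by counting transmissions is theirs. Our audit obtains such a count from ternary feedback. We treat only $c=0$, as in \cite{FMN}.

Christodoulou et al.\ \cite{CGNRS} study weaker feedback, in which an agent learns only whether his own transmission succeeded. Christodoulou, Melissourgos and Spirakis \cite{CMS} study several channels. In both papers, the equilibria that finish quickly with high probability have infinite expected latency. Our results do not cover these models. Chionas et al.\ \cite{CCKK} study deterministic protocols when an adversary selects the participants.

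Two further ideas come from repeated games. Our lower bound uses the recursive view of public equilibria due to Abreu, Pearce and Stacchetti \cite{APS}. Kandori and Obara \cite{KO} showed that strategies which depend on a player's own past actions can outperform all public equilibria.

\xhdr{Paper Outline}
Section \ref{sec:model} contains the model and some basic observations. As a warm-up, Section \ref{sec:public} treats public protocols and proves Theorem \ref{thm:public}. Section \ref{sec:linear} proves Theorem \ref{thm:main}. Three auxiliary claims are proved in the appendix.

\section{Model and Preliminaries}\label{sec:model}

Slots are numbered $t=1,2,\dots$. A \emph{protocol} specifies the probability that a pending agent transmits, as a function of the past outcomes and of his own past actions. Agents randomize independently. The number of pending agents is determined by the outcomes, so it is always known.

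Suppose that all agents run the protocol $S$, and let $T_i$ be the latency of agent $i$. The \emph{cost} of $S$ is $c(S)=\E[T_i]$, and its \emph{finishing time} is $\tau(S)=\E[\max_i T_i]$. We call $S$ an \emph{equilibrium} if no agent can lower his expected latency by switching to another protocol. A randomized protocol is a mixture of deterministic ones, so it suffices to rule out deterministic deviations.

\subsection{Basic observations}

A \emph{jam} is a sequence of slots in which all pending agents transmit.

\begin{observation}\label{obs:basic}
Every protocol for $n$ agents has cost at least $(n+1)/2$. If $n\ge3$ and $S$ is an equilibrium, then a jam of $L$ slots followed by $S$ is an equilibrium of cost $L+c(S)$.
\end{observation}
\begin{proof}
Finite latencies are distinct positive integers, and all latencies have the same expectation. During a jam at least two other agents transmit, so no single agent can change an outcome.
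\end{proof}

Next we recall the stationary equilibrium of \cite{FMN}. Suppose that $k\ge2$ agents are pending and each waits with probability $q\in(0,1)$. Let
\begin{equation}\label{eq:zy}
z=q^{k-1},\qquad y=(k-1)(1-q)/q .
\end{equation}
For a given agent, no other agent transmits with probability $z$, and exactly one does with probability $yz$. For $w>1$ define
\[
y_k(w)=(k-1)\bigl(w^{1/(k-1)}-1\bigr),\qquad \phi_k(w)=w\Bigl(1-\frac1{y_k(w)}\Bigr).
\]
Thus $y=y_k(w)$ when $z=1/w$. The function $\phi_k$ is continuous, and on the range where it is nonnegative it increases strictly from $0$ to $\infty$. Hence
\[
W_1=1,\qquad \phi_k(W_k)=W_{k-1}
\]
defines an increasing sequence. For example, $W_2=(3+\sqrt5)/2$. In the \emph{stationary protocol}, each of $k\ge2$ pending agents waits with probability $W_k^{-1/(k-1)}$, and a lone agent transmits.

\begin{observation}\label{obs:stationary}
The stationary protocol for $n$ agents is an equilibrium with cost $W_n$ and finishing time at most $nW_n$. Transmitting in every slot is a best response to it.
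\end{observation}
\begin{proof}
For $k\ge 2$, $z=1/W_k$ and $y=y_k(W_k)$ we have
\[
1+(1-z)W_k=W_k \qquad\text{and}\qquad 1+yzW_{k-1}+(1-yz)W_k=W_k .
\]
These equations correspond to transmitting and to waiting. Let $T$ be the latency of an agent who uses an arbitrary strategy, and let $k_t$ be the number of agents pending after slot $t$. Then $\min(t,T)+\mathbf 1_{T>t}W_{k_t}$ is a submartingale, and it is a martingale if the agent transmits whenever he is alone. Letting $t\to\infty$ gives $\E[T]\ge W_n$, with equality in the latter case. Finally, $\max_iT_i\le\sum_iT_i$.
\end{proof}

\section{Warm-up: Public Protocols}\label{sec:public}

An agent is willing to wait only if a collision is considerably worse for him than another agent's success. In a public protocol this loss falls on everybody, so it accumulates multiplicatively over the successes.

\begin{proof}[Proof of Theorem \ref{thm:public}]
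Let $m_k$ be the infimum of the costs of public equilibria for $k$ agents. We have $m_k\le W_k$, and we prove equality by induction. Clearly $m_1=1$. Let $k\ge2$ and $m=m_k\ge3/2$. Fix $0<\eps<1/2$ and a public equilibrium of cost $v\le m+\eps$. Let $q$ be its probability of waiting in the first slot.

If an outcome of the first slot has positive probability, then the play that follows it is again a public equilibrium. Otherwise an agent could gain by deviating only after that outcome.

We cannot have $q=1$, since an agent could then obtain latency $1<v$. We cannot have $q=0$ either, since then $v\ge1+m$. So all three outcomes have positive probability. Let $v_0,v_1,v_2$ be the costs of the continuations after an idle slot, a success and a collision. Then $v_0,v_2\ge m$ and $v_1\ge W_{k-1}$. Both actions are optimal, so with the notation (\ref{eq:zy}),
\[
v=1+(1-z)v_2=1+zv_0+yz\,v_1+(1-z-yz)v_2 .
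\]
The first equality gives $(1-z)m\le(1-z)v_2\le m-1+\eps$, and hence $z\ge(1-\eps)/m$. The second gives $v_2=v_1+v_0/y\ge W_{k-1}+m/y$. Therefore
\[
W_{k-1}\le\frac{m-1+\eps}{1-z}-\frac my=m\Bigl(\frac1{1-z}-\frac1y\Bigr)-\frac{1-\eps}{1-z}.
\]
By Lemma \ref{lem:mono} the right-hand side is decreasing in $q$, so it is at most its value at $z=(1-\eps)/m$. As $\eps\to0$ this value tends to $\phi_k(m)$. Thus $\phi_k(m)\ge W_{k-1}$, which means that $m\ge W_k$. The asymptotics of $W_n$ are given in Lemma \ref{lem:asym}.
\end{proof}

\section{An Equilibrium with Linear Expected Latency}\label{sec:linear}

We show that any given equilibria can be improved by playing one frame before them, as long as the bound on their cost is above a linear threshold.

\begin{proposition}\label{prop:frame}
There are constants $\sigma\in(0,1)$ and $k_0$ such that the following holds for all $k\ge k_0$ and $\Phi\ge k/\sigma$. Suppose that for every $j\le k$ we have an equilibrium $S_j$ for $j$ agents with $c(S_j)\le\Phi$. Then there is an equilibrium $S$ for $k$ agents with
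\[
c(S)\le(1-\sigma/2)\Phi\qquad\text{and}\qquad \tau(S)\le2\Phi+\sum_j\rho_j\,\tau(S_j),
\]
where the $\rho_j\ge0$ satisfy $\sum_j j\rho_j\le(1-\sigma/2)k$.
\end{proposition}

We first derive Theorem \ref{thm:main} from the proposition. We then describe the frame and choose its probabilities (Sections \ref{sec:frame} and \ref{sec:fixed}). In Sections \ref{sec:cost} and \ref{sec:slack} we analyze agents who obey its rules, and in Section \ref{sec:violations} we show that breaking the rules does not pay.

\subsection{From One Frame to Theorem \ref{thm:main}}

Fix $n$, and let $s=\sigma/2$ and $M=\max(1/\sigma,W_{k_0})$. Define
\[
B_\ell=(1-s)^\ell W_n,\qquad A_0=W_n,\qquad A_\ell=(1-s)A_{\ell-1}+2B_{\ell-1}.
\]
By induction on $\ell$ we construct, for every $k\le n$, an equilibrium $S_{k,\ell}$ for $k$ agents with
\[
c(S_{k,\ell})\le Mk+B_\ell\qquad\text{and}\qquad\tau(S_{k,\ell})\le k\,(2M/s+A_\ell).
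\]
If $\ell=0$ or $k<k_0$, we take the stationary protocol. Otherwise we apply Proposition \ref{prop:frame} with $\Phi=Mk+B_{\ell-1}$ and $S_j=S_{j,\ell-1}$. The cost is at most $(1-s)\Phi\le Mk+B_\ell$. The finishing time is at most
\[
2Mk+2B_{\ell-1}+(1-s)k\,(2M/s+A_{\ell-1})\le k\,(2M/s+A_\ell).
\]
Since $A_\ell\to0$, taking $\ell$ large proves Theorem \ref{thm:main} with $C=2M/s+1$. \qed

\subsection{The Frame}\label{sec:frame}

Let $\beta=1/25$ and $\sigma=\beta^3/400$, and let $k_0$ be a sufficiently large constant. Fix $k$, $\Phi$ and the $S_j$ as in the proposition. Let $N=\lfloor k/3\rfloor$, and let $\Lambda$ be a large integer. From now on $j$ denotes the current number of pending agents.

To \emph{close} the frame means to jam for $\lfloor\Phi-c(S_j)\rfloor$ slots and then start $S_j$ afresh. For $j\ge3$ this is an equilibrium, and its cost $R_j$ lies in $(\Phi-1,\Phi]$.

A frame consists of jams and \emph{decision slots}. A \emph{node} $H$ is the list of outcomes of the decision slots that precede a given decision slot. At $H$, each \emph{eligible} agent transmits with probability $p(H)$, and all other agents wait. When we say that an agent has transmitted, we refer only to the decision slots of the frame. There are three stages.

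\begin{itemize}
\item \textbf{Open phase.} There are $N$ slots. The eligible agents are the \emph{fresh} ones, those who have not yet transmitted. If one of the first three slots is not a collision, the frame is closed right after it. Otherwise, for $i=1,2,3$, let $G_i$ be the set of agents who transmitted in slot $i$.

\item \textbf{Probes.} For $i=1,2,3$ in turn there is one slot in which the agents of $G_i$ are eligible. If it is idle we move to the next probe, and after the third we close the frame. If it is a success we close the frame. If it is a collision we start the count on $G_i$.

\item \textbf{Count on $G_i$.} All the collisions in decision slots so far, except for slot $i$, are called \emph{counted}. Let $m$ be their current number, and let $b=j-2m$ be the \emph{budget}. The \emph{pool} is the set of pending agents who have not transmitted in a counted collision. We hold slots in which the pool is eligible, until one of the following happens.
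\begin{enumerate}
\item A slot is idle, or a slot that started with $b=1$ is a success. We close the frame.
\item A slot that started with $b=2$ is a collision. The agents switch to the stationary protocol, except that any agent who is still in the pool transmits forever.
\item A slot that started with $b=1$ is a collision. Everybody transmits forever.
\end{enumerate}
\end{itemize}

The probes and the count form the \emph{audit}. Every collision in a decision slot of the audit is followed immediately by a \emph{penalty}, which is a jam of $\Lambda$ slots.

We need one more rule. If $p(H)=1$ in an open slot, then no fresh agents should remain after it, and anybody could take the later open slots. We call these later slots \emph{dead}. In the actual protocol they are replaced by a jam and recorded in the node as idle.

A count starts with $b\ge k-2N\ge3$. A success lowers $b$ by one and a collision lowers it by two, so every count slot has $b\ge1$, and the audit has at most $k+3$ decision slots. Since $m\ge3$ in a count, at least three agents are pending throughout the frame.

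An agent \emph{complies} if he transmits in decision slots only when he is eligible. If all agents comply, then the counted collisions involve disjoint sets of at least two pending agents, so the pool has at most $b$ members. In that case nobody ever transmits forever.

\subsection{Choosing the Probabilities}\label{sec:fixed}

We choose $p$ in a finite \emph{restricted game}. In this game all agents must comply, and all $N$ open slots are decision slots. An agent who is pending at the end pays the elapsed time plus $R_j$ if the frame was closed, or plus $W_j$ if the agents switched to the stationary protocol.

A \emph{configuration} at $H$, from the point of view of an agent $X$, lists compliant past actions for each of the other $k-1$ agents. Its \emph{weight} is the product of the probabilities that $p$ assigns to these actions along $H$. It is \emph{consistent} if, together with the actions of $X$, it produces the outcomes in $H$. The belief of $X$ is obtained by normalizing the weights of the consistent configurations.

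The \emph{reference agent} at an open node is a fresh agent. At the probe of $G_i$, and in the count on $G_i$, he is an agent who has transmitted only in slot $i$. In the restricted game there is just one other way to be eligible, namely as a fresh agent in a count. Such an agent has the same consistent configurations as the reference agent, because the collision in the probe already shows that two other agents belong to $G_i$. He also has the same options in the future. So we need not distinguish between the two.

Let $\Gamma(H)$ be the reference agent's weighted gain from transmitting at $H$. That is, we sum over his consistent configurations the weight times the difference between his expected latency if he waits and if he transmits, when all other decisions follow $p$. This is a polynomial in $p$.

We call the probes and the count slots with $b\ge2$ \emph{guarded}. Let $\eta=k^{-2}$ and $\eps=\Lambda^{-2/3}$. We temporarily confine $p(H)$ to the interval
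\[
I_H=\begin{cases}
[\eta,1-\eta]&\text{in open slots 1 and 2,}\\
[\eta,1]&\text{in open slot 3,}\\
[0,\eps]&\text{at guarded nodes,}\\
[0,1]&\text{elsewhere.}
\end{cases}
\]
The map that sends each $p(H)$ to the point of $I_H$ nearest to $p(H)+\Gamma(H)$ is continuous. By Brouwer's theorem it has a fixed point $p$, which we fix from now on. It satisfies
\begin{equation}\label{eq:fixed}
\Gamma(H)>0\ \Rightarrow\ p(H)=\max I_H,\qquad \Gamma(H)<0\ \Rightarrow\ p(H)=\min I_H .
\end{equation}
By backward induction, following $p$ is a best response among the compliant strategies whose probabilities lie in the intervals $I_H$. Let $v$ be the expected latency when everybody follows $p$.

Below, $o(1)$ refers to $\Lambda\to\infty$ with $k$, $\Phi$ and the $S_j$ fixed. These estimates are uniform over nodes, configurations and choices of $p$ in the intervals. We take $\Lambda$ large enough whenever needed.

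\subsection{Bounds on the Cost}\label{sec:cost}

A guarded slot is non-idle with probability at most $k\eps$, and it is a collision with probability at most $k^2\eps^2$. Also, $\Lambda\eps^2=o(1)$. This gives the following, for agents who follow $p$ or wait.

\begin{observation}\label{obs:cheap}
Starting at any guarded node, the remaining audit slots are all idle with probability $1-o(1)$. Starting at any audit node, the expected total length of the future penalties is $o(1)$.
\end{observation}

For a guarded node $H$, let $D(H)=R_j+3-i$ if $H$ is the probe of $G_i$, and $D(H)=R_j$ if $H$ is a count slot. This is the cost that remains after $H$ if the rest of the audit is idle.

\begin{lemma}\label{lem:guard}
Fix a guarded node $H$, an agent $X$ who has complied so far, and a consistent configuration with $f$ other eligible agents. Assume that the other agents follow $p$.
\begin{enumerate}
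\item If $X$ waits at $H$, and then either follows $p$ or waits in all decision slots, his expected remaining latency is $1+D(H)+o(1)$.
\item If $X$ transmits at $H$, his expected remaining latency is at least $1+\Lambda p(H)f-o(1)$, whatever he does later. If he is eligible and later follows $p$, it is $1+\Lambda p(H)f+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apart from penalties, the expected remaining latency of these compliant strategies is at most $k+3+\Phi+W_k$ in every case, and this does not depend on $\Lambda$. So the first part follows from Observation \ref{obs:cheap}. If $X$ transmits, he succeeds unless another agent transmits. This happens with probability $p(H)f+O(k^2\eps^2)=o(1)$, and then $X$ has to sit through a penalty of length $\Lambda$. The second part follows.
\end{proof}

We now bound $v$ without knowing $p$. Let $p_1,p_2,p_3$ be the probabilities in the first three slots when all earlier outcomes are collisions, and let
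\[
\pi_1=p_1,\qquad\pi_2=(1-p_1)p_2,\qquad\pi_3=(1-p_1)(1-p_2)p_3 .
\]
We may think of each agent as tossing his coins for these three nodes in advance. He then \emph{plans} to transmit in slot $i$ with probability $\pi_i$.

\begin{lemma}\label{lem:cost}
$v\le(1-\sigma/2)(\Phi-1)$.
\end{lemma}
\begin{proof}
We describe a deviation that succeeds in the open phase with probability at least $\sigma$. Split the other agents into three blocks of size at least $\lfloor(k-1)/3\rfloor$. If each agent of a block independently has some property with probability at least $1/k$, then two of them have it with probability at least $\beta$. This holds for large $k$ because $1-\frac43e^{-1/3}>\beta$.

Suppose first that $\pi_i<1/k$ for some $i$, and take the first such $i$. The deviator transmits in slot $i$. With probability at least $1/e$ no other agent plans slot $i$. Given this, each agent plans each earlier slot with probability at least $1/k$, so the earlier slots are all collisions with probability at least $\beta^2$. The deviator therefore succeeds with probability at least $\beta^2/e$.

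Otherwise, the deviator waits for three slots, which are all collisions with probability at least $\beta^3$. He then transmits in a uniformly random slot among $4,\dots,N$. Until that slot, play is the same as if he never transmitted. By Lemma \ref{lem:idle}, he succeeds with probability at least $\beta^3/300$.

The intervals $I_H$ let him follow these instructions in the first three slots with probability at least $(1-\eta)^3\ge3/4$. So he succeeds with probability at least $\sigma$. In the audit he always waits, which by Lemma \ref{lem:guard} costs at most $\Phi+4$. Hence $v\le N+4+(1-\sigma)\Phi$. The claim follows since $N+5\le k/2\le\sigma\Phi/2$.
\end{proof}

\subsection{Removing the Constraints}\label{sec:slack}

We now show that the artificial endpoints of the intervals $I_H$ are never binding.

\begin{lemma}\label{lem:first}
We have $\eta<p_1,p_2<1-\eta$ and $p_3>\eta$.
\end{lemma}
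\begin{proof}
Let $P$ be the probability that the first three slots are collisions. If they are not, then the frame is closed with at least $k-1$ pending agents. Hence $v\ge(1-P)(1-1/k)(\Phi-1)$, and Lemma \ref{lem:cost} gives $P\ge\sigma/2-1/k\ge\sigma/4$. On the other hand, $P\le k\pi_i$ for each $i$. So $\pi_i\ge\sigma/(4k)>\eta$ for $i=1,2,3$, which implies all the inequalities.
\end{proof}

For the audit we need bounds on the beliefs that do not depend on $\Lambda$. We call an agent \emph{plain of type $i$}, where $i\in\{1,2,3\}$, if he has transmitted in slot $i$ and in no other slot.

\begin{lemma}\label{lem:belief}
There is $\delta>0$, depending only on $k$, with the following property. Consider the belief of an agent at an audit node, and an event $E$. If every consistent configuration can be turned into a consistent configuration in $E$ by making some agents plain, then $E$ has probability at least $\delta$.
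\end{lemma}
\begin{proof}
The actions of a plain agent have probability at least $\eta^3(1-\eps)^{k+3}\ge\eta^3/2$. The number of configurations is at most some $K$ that depends only on $k$. The heaviest consistent configuration has probability at least $1/K$, and modifying it multiplies its weight by at least $(\eta^3/2)^k$. Take $\delta=(\eta^3/2)^k/K$.
\end{proof}

\begin{lemma}\label{lem:interior}
Let $H$ be a guarded node at which the reference agent has a consistent configuration of positive weight. Let $\bar f$ be the expected number of other eligible agents under his belief. Then
\[
0<p(H)<\eps,\qquad\Gamma(H)=0,\qquad \Lambda\,p(H)\,\bar f=D(H)+o(1).
\]
\end{lemma}
\begin{proof}
We first show that $\bar f\ge\delta$. At a probe, the group $G_i$ certainly has another member. In a count slot with $b\ge2$ there are $j-1\ge2m+1$ other pending agents. If none of them is in the pool, then some counted collision contains three of them, and we can make one of these plain of type $i$. So Lemma \ref{lem:belief} applies.

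By Lemma \ref{lem:guard}, the conditional gain from transmitting is $D(H)-\Lambda p(H)\bar f+o(1)$. This is positive if $p(H)=0$. It is negative if $p(H)=\eps$, because $\Lambda\eps\delta\to\infty$. Both cases contradict (\ref{eq:fixed}). So $p(H)$ is interior, and the gain is zero.
\end{proof}

At the remaining guarded nodes $\Gamma(H)=0$ trivially. Hence, at every node, $\Gamma(H)>0$ implies $p(H)=1$ and $\Gamma(H)<0$ implies $p(H)=0$. Backward induction now gives the following.

\begin{corollary}\label{cor:restricted}
In the restricted game, following $p$ is a best response among all compliant strategies.
\end{corollary}

\subsection{Violations}\label{sec:violations}

We return to the actual protocol. Let $X$ be an agent who uses a deterministic strategy while everybody else follows the protocol. A node is \emph{proper} if its slot is not dead and all the earlier dead slots are recorded as idle. All decision slots of the actual protocol take place at proper nodes. Slots $1,2,3$ are never dead.

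\begin{lemma}\label{lem:canon}
Let $H$ be a proper node, and fix any past actions of $X$ in which he transmitted only in collisions. Then there is a consistent configuration of positive weight. If $H$ is a count slot and $X$ has transmitted in $d$ counted collisions, we can choose it so that exactly $b-1+d$ other agents are in the pool. Moreover $p(H)>0$, and $p(H)=1$ in a count slot with $b=1$.
\end{lemma}
\begin{proof}
We use induction on the length of $H$. At the first slot the claims are trivial.

Otherwise, assign one agent to each success. Assign one agent to each collision in which $X$ transmitted, and two to each other collision. The exception is that in a count on $G_i$ we assign nobody to slot $i$. An assigned agent transmits in his slot, and also in slot $i$ if his slot belongs to the audit. He waits in all other slots. The remaining agents are plain, of type $i$ in a count on $G_i$ and of type $1$ otherwise.

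Outside a count we assign at most $2N\le k-1$ agents. In a count the number of remaining agents is $(j-1)-(2m-d)=b-1+d\ge0$, and they are exactly the other members of the pool. Slot $i$ is indeed a collision: either two agents were assigned to the probe, or one was and $d\ge1$, so that some agent remains. Thus the configuration is consistent.

Its weight is positive. Agents transmit only at earlier proper nodes, where $p>0$ by induction. An eligible agent waits only at a guarded node, or in an open slot that precedes the one in which he transmits. In both cases $p<1$, in the latter because his own slot is not dead.

In particular, the reference agent has a consistent configuration of positive weight. If $p(H)=0$, or if $b=1$, then he succeeds with certainty by transmitting, so $\Gamma(H)>0$. The last two claims now follow from (\ref{eq:fixed}).
\end{proof}

A \emph{violation} is a transmission in a decision slot by an agent who is not eligible. We call the first violation of $X$ \emph{mild} if it occurs in a probe while he is fresh, or in a count slot with $b=2$. Mild violations are deterred by the penalty, and all others by the risk of being caught.

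\begin{lemma}\label{lem:caught}
If with positive probability $X$ commits a first violation that is not mild, then his expected latency is infinite.
\end{lemma}
\begin{proof}
Let $H$ be a node at which this happens. Starting with the slot at $H$, we choose outcomes as follows. Since $X$ is deterministic, his actions along this path are determined.
\begin{itemize}
\item Every open slot that is not dead is a collision.
\item The probe of $G_i$ is a collision if $X$ transmits in it, or if he has transmitted in two open slots other than slot $i$. Otherwise it is idle.
\item Every count slot with $b\ge3$ is a collision.
\end{itemize}
We claim that the path reaches a count slot with $b\in\{1,2\}$ at which $d\ge2$, unless $H$ is itself a count slot with $b=1$.

If $H$ is an open slot, then $X$ has transmitted in two open slots. One of the slots $1,2,3$ differs from both, so some probe is a collision. If $X$ transmits in that probe, then the probe and at least one of his two open slots are counted. If he does not, then two of his open slots are counted by our choice. If $H$ is the probe of $G_i$, then $X$ is neither fresh nor in $G_i$, so he has transmitted in an open slot other than $i$. That slot and the probe are both counted. If $H$ is a count slot with $b\ge3$, then $X$ was already in a counted collision and now joins a second one. This proves the claim.

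By Lemma \ref{lem:canon}, the path has positive probability, jointly with the event that $b-1+d$ other agents are in the pool at its end. There are four cases.
\begin{itemize}
\item $b=1$ and $d\ge2$. At least two other agents transmit. There is a collision, and everybody transmits forever.
\item $H$ itself has $b=1$. Then $d\ge1$, so $X$ and at least one other agent transmit, with the same result.
\item $b=2$, $d\ge2$, and $X$ waits. We extend the path by a success and reach the first case.
\item $b=2$, $d\ge2$, and $X$ transmits. At least three other agents are in the pool, and with positive probability exactly one of them transmits. After this collision at least two of them are still in the pool, and they transmit forever.
\end{itemize}
In every case, with positive probability $X$ is pending while two other agents transmit forever.
\end{proof}

\begin{lemma}\label{lem:mild}
Suppose that $X$ commits a mild first violation at $H$. He would lower his conditional expected latency by waiting at $H$ and in all later decision slots of the frame, and following the protocol in all other slots.
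\end{lemma}
\begin{proof}
By Lemma \ref{lem:canon}, Lemma \ref{lem:interior} applies at $H$. Let $f$ be the number of eligible agents other than the agent in question. Let $\bar f$ and $\bar f_X$ be its expectations under the beliefs of the reference agent and of $X$. It suffices to show that
\begin{equation}\label{eq:more}
\bar f_X\ge(1+\delta/k)\,\bar f .
\end{equation}
Indeed, by Lemmas \ref{lem:guard} and \ref{lem:interior}, transmitting then costs at least $1+(1+\delta/k)D(H)-o(1)$, whereas waiting costs $1+D(H)+o(1)$.

\emph{The probe of $G_i$, with $X$ fresh.} The reference agent knows that slot $i$ contained at least one other agent, while $X$ knows that it contained at least two. So the belief of $X$ is the reference belief conditioned on $f\ge2$. Under the reference belief $\Pr[f=1]\ge\delta$, since we can make all but one of the other members of $G_i$ plain of another type. Hence
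\[
\bar f_X-\bar f=\Pr[f=1]\,(\bar f_X-1)\ge\delta\ge\delta\bar f/k .
\]

\emph{A count slot with $b=2$.} Here $X$ has complied so far and is not in the pool, so he has transmitted in exactly one counted collision $g$. Let $n_u$ be the number of other agents in the counted collision $u$. Then $f+\sum_un_u=j-1=2m+1$.

For the reference agent, consistency requires $n_u\ge2$ for all $u$. For $X$ the requirements are the same, except that $n_g\ge1$. The requirement from slot $i$ is implied by the one from the probe, and the agents who have left contribute a constant factor. Let $\mu_u$ be the total probability of the action lists of one pending agent that place him in $u$. Define $\mu_0>0$ similarly for the pool. Subject to the requirements, both beliefs give the counts a probability proportional to
\[
\frac{\mu_0^{f}}{f!}\prod_u\frac{\mu_u^{n_u}}{n_u!}.
\]

The reference agent has one spare agent to place. So $\bar f=\mu_0/(\mu_0+\nu)$, where $\nu=\sum_u\mu_u/3$. Conditioned on $n_g\ge2$, the belief of $X$ is the reference belief. Conditioned on $n_g=1$, there are two spare agents to place outside $g$. With $\nu'=\nu-\mu_g/3$, the relative weights of $f=2$, $f=1$ and $f=0$ are
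\[
\frac{\mu_0^2}{2},\qquad\mu_0\nu',\qquad\sum_{u\ne g}\frac{\mu_u^2}{12}+\sum_{\substack{u<u'\\u,u'\ne g}}\frac{\mu_u\mu_{u'}}{9}\ \le\ \frac34\,\nu'^2 .
\]
Their sum is at most $\frac34(\mu_0+\nu')^2$, and therefore
\[
\E[f\mid n_g=1]\ge\frac{\mu_0(\mu_0+\nu')}{\frac34(\mu_0+\nu')^2}\ge\frac43\,\bar f .
\]
Finally, $X$ assigns probability at least $\delta$ to $n_g=1$, since we can make all but one of the other agents in $g$ plain of type $i$. Thus $\bar f_X\ge(1+\delta/3)\bar f$, and (\ref{eq:more}) holds in both cases.
\end{proof}

\subsection{Proof of Proposition \ref{prop:frame}}

Let $S$ be the actual protocol. When everybody follows it, play is as in the restricted game, where the dead slots would be idle. So $c(S)=v\le(1-\sigma/2)\Phi$ by Lemma \ref{lem:cost}.

Consider a deterministic deviation with finite expected latency. By Lemma \ref{lem:caught}, every first violation that it commits with positive probability is mild. By Lemma \ref{lem:mild}, we can remove these violations without raising the expected latency. The resulting strategy complies, so within the frame it corresponds to a strategy of the restricted game that waits in the dead slots. After the frame nobody transmits forever, and the deviator faces an equilibrium of cost $R_j$ or $W_j$. By Corollary \ref{cor:restricted}, his expected latency is at least $v$. Hence $S$ is an equilibrium.

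Let $\rho_j$ be the probability that the frame is closed with $j$ pending agents. A given agent is pending at the closing with probability $\sum_jj\rho_j/k$, and in that event his expected latency exceeds $\Phi-1$. So Lemma \ref{lem:cost} gives $\sum_jj\rho_j\le(1-\sigma/2)k$.

The open phase takes at most $N$ slots, and the closing jam takes at most $\Phi$. By Observation \ref{obs:cheap}, the audit takes at most $3+o(1)$ expected slots, and it leads to the stationary protocol with probability $o(1)$. Therefore
\[
\tau(S)\le N+4+\Phi+\sum_j\rho_j\tau(S_j)\le2\Phi+\sum_j\rho_j\tau(S_j). \tag*{\qed}
\]

\xhdr{The punishments}
Neither punishment is ever carried out in equilibrium. Each is also a best response for an agent who expects the others to carry on as announced. After a collision with $b=1$, at least two other agents transmit forever, so his own actions are irrelevant. After a collision with $b=2$, an agent left in the pool knows that somebody cheated. If the others play the stationary protocol, then transmitting forever is optimal for him by Observation \ref{obs:stationary}. We leave open whether linear expected latency can be achieved by a sequential equilibrium in which every continuation has finite cost.

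\appendix
\section{Auxiliary Claims}

\begin{lemma}\label{lem:mono}
With $z$ and $y$ as in (\ref{eq:zy}), the function $\frac1{1-z}-\frac1y$ is nonincreasing in $q\in(0,1)$.
\end{lemma}
\begin{proof}
Let $r=k-1$. Summing the geometric series gives
\[
\frac1{1-q^r}-\frac{q}{r(1-q)}=1-\frac1r\cdot\frac{\sum_{i=0}^{r-1}iq^i}{\sum_{i=0}^{r-1}q^i}.
\]
The last fraction is the mean of the distribution with weights $q^i$. Its derivative with respect to $\ln q$ is the variance of that distribution, which is nonnegative.
\end{proof}

\begin{lemma}\label{lem:asym}
$\ln W_n=(1+o(1))\sqrt{2n}$.
\end{lemma}
\begin{proof}
Let $L_k=\ln W_k$ and $Y_k=y_k(W_k)=(k-1)(e^{L_k/(k-1)}-1)\ge L_k$. By Observation \ref{obs:basic}, $L_k\to\infty$. The recursion gives $L_k-L_{k-1}=-\ln(1-1/Y_k)=(1+o(1))/Y_k$, and hence
\[
L_k^2-L_{k-1}^2=(2+o(1))\,L_k/Y_k\le2+o(1).
\]
Thus $L_k=O(\sqrt k)$, which implies $Y_k=(1+o(1))L_k$. So $L_k^2-L_{k-1}^2\to2$.
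\end{proof}

\begin{lemma}\label{lem:idle}
Consider at most $k$ agents and $N'\ge k/4$ slots. In slot $t$, each agent who has not yet transmitted does so independently with a probability $x_t$ that is determined by the earlier outcomes. If $k$ is large enough, the expected number of idle slots is at least $N'/300$.
\end{lemma}
\begin{proof}
Let $f_t$ be the number of agents who have not transmitted before slot $t$. Given the past, slot $t$ is idle with probability $(1-x_t)^{f_t}$. This is at least $4^{-x_tf_t}$ unless $x_t>1/2$ and $f_t\ge1$. Let $Z$ be the number of these exceptional slots.

A given agent waits through the first $\ell$ slots with $x_t>1/2$ with probability at most $2^{-\ell}$. So $\Pr[Z>\ell]\le k2^{-\ell}$, and $\E[Z]\le\log_2k+3$. Each agent transmits at most once, so $\sum_t\E[x_tf_t]\le k$. By Jensen's inequality, the expected number of idle slots is at least
\[
N'\,4^{-k/N'}-\E[Z]\ \ge\ \frac{N'}{256}-\log_2k-3\ \ge\ \frac{N'}{300}. \qedhere
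\]
\end{proof}

\end{document}
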